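# A short proof of Carlsson's completion theorem for totally torsion free pro-$l$ groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlsson identified the derived completion of equivariant algebraic $K$-theory, for a totally torsion free pro-$l$ group $G$, with the $l$-adic $K$-theory of a Borel construction. We give a short proof. Its main point is that the mod $l$ augmentation ideal of the representation ring of $G$ generates that of every open subgroup. This follows from one characteristic polynomial and replaces the analysis of wreath products in the original proof. A Morita argument replaces the construction of free actions and profinite Galois descent.

## 1. The theorem

Fix a prime $l$, an algebraically closed field $k$ of characteristic different from $l$, and a pro-$l$ group $G$. Unadorned tensor products are over $k$. Representations are finite-dimensional over $k$ and have open kernel. A *character* is a one-dimensional representation. Let $R(G)$ be the representation ring, $I_G$ its augmentation ideal, and $\mathfrak m_G=(l)+I_G$.

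The group $G$ is *totally torsion free* if every closed subgroup has torsion free abelianization. By Pontryagin duality this implies the following condition, which is all we use.

**(D)** *Every character of an open subgroup $L\subseteq G$ is the $l$-th power of a character of $L$.*

**$K$-theory.** A *$G$-ring* is a discrete commutative $k$-algebra with a continuous action of $G$ by $k$-algebra automorphisms. For a coherent $G$-ring $A$, let $\mathcal M^G(A)$ be the abelian category of finitely presented discrete $A$-modules with a continuous semilinear $G$-action. Its connective $K$-theory spectrum is $K^G(A)=K^G(\operatorname{Spec}A)$. For the trivial group we write $K(A)$.

Put $\mathbf R=K^G(k)$ and $\mathbb H=H\mathbb F_l$. Dimension mod $l$ gives a map of commutative ring spectra $\epsilon:\mathbf R\to\mathbb H$. The *derived completion* [C08] of an $\mathbf R$-module $X$ is
$$X^\wedge_\epsilon=\operatorname{Tot}\big(\mathbb H^{\wedge_{\mathbf R}(\bullet+1)}\wedge_{\mathbf R}X\big).$$
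All smash products are derived.

A ring is *stably coherent* if every polynomial ring over it in finitely many variables is coherent. Coherence is preserved by localization. It is also preserved by filtered colimits along flat maps, since a matrix and its kernel come from a finite stage. Hence stable coherence is preserved by adjoining any set of variables, their $l$-power roots and their inverses. For the same reason, Carlsson's *Noetherian approximable* rings (filtered colimits of Noetherian rings along faithfully flat maps) are stably coherent.

**The scheme $\mathcal EG$.** A *monomial action* $\eta$ is a $G$-ring structure on $k[x_1^{1/l^\infty},\dots,x_n^{1/l^\infty}]$ that permutes $x_1,\dots,x_n$. Necessarily
$$g\cdot x_i^{1/l^s}=\zeta\, x_{g(i)}^{1/l^s}$$
for an $l^s$-th root of unity $\zeta=\zeta(g,i,s)$. Thus $\eta$ amounts to a continuous homomorphism $G\to\Sigma_n\ltimes\mathbb Z_l^n$, called an $l$-BAR in [C13]. Let $V_s(\eta)$ be the representation spanned by the $x_i^{1/l^s}$, and put
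$$\mathcal T_\eta=\operatorname{Spec}k[x_1^{\pm1/l^\infty},\dots,x_n^{\pm1/l^\infty}].$$

Call a family of monomial actions *full* if every irreducible representation is isomorphic to $V_s(\eta)$ for some $s$ and some member $\eta$. For any full family, set $\mathcal EG=\prod_\eta\mathcal T_\eta$. The scheme $\mathcal EG$ of [C13, §5] has this form by its definition, whatever choices are made there.

Full families exist under (D). An irreducible representation has the form $\operatorname{Ind}_L^G\chi$ for a character $\chi$ of an open subgroup $L$ (see §2). By (D), $\chi$ occurs in a sequence of characters with $\chi_0=1$ and $\chi_{s+1}^l=\chi_s$. Choose representatives $g_i$ of $G/L$. When $gg_i=g_jh$ with $h\in L$, put $g\cdot x_i^{1/l^s}=\chi_s(h)x_j^{1/l^s}$. This is a monomial action with $V_s(\eta)=\operatorname{Ind}_L^G\chi_s$.

**Theorem.** *Let $G$ be a pro-$l$ group satisfying* (D), *for example a totally torsion free one. Let $\mathcal EG$ be defined by any full family, and let $W=\operatorname{Spec}A$ for a stably coherent $G$-ring $A$. Write $\mathcal EG\times W=\operatorname{Spec}B$ and $\mathcal EG\times_GW=\operatorname{Spec}B^G$. Then $B$ and $B^G$ are coherent, and pullback induces equivalences*
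$$K^G(W)^\wedge_\epsilon\xrightarrow{\ \sim\ }K^G(\mathcal EG\times W)^\wedge_\epsilon\xleftarrow{\ \sim\ }K(\mathcal EG\times_GW)^\wedge_l ,$$
*natural for flat equivariant maps of $W$.*

### Previous work

For his choice of $\mathcal EG$ and Noetherian approximable $W$, this is Carlsson's main theorem [C13, Theorem 9.1]. A version for smooth $W$ appears in [C10]. The theorem reduces the representational assembly conjecture of [C11], for pro-$l$ Galois groups, to a rigidity statement.

Carlsson and Joshua treat rigidity in [CJ1] and revisit the construction of free actions in [CJ2]. Their completion theorem [CJ3] concerns linear algebraic groups and does not cover infinite profinite groups. The revised version of [CJ1] also refers to a sequel with a profinite completion theorem under certain restrictions. I have not seen that sequel. The only earlier proof I know of the theorem in the generality of [C13] is the one given there.

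### What is new

1. The algebraic core of [C13] is a nilpotence estimate for ideals in representation rings (§§6, 8). It uses invariants of tensor powers, irreducible representations of wreath products, Sylow subgroups of symmetric groups, and completed representation rings. We replace all of this by the equality $\mathfrak m_GR(H)=\mathfrak m_H$, proved in a few lines (Lemma 2).

2. To pass to the quotient, [C13, §§2.4, 4, 5] constructs principal affine representations, proves an Auslander–Kuranishi lemma and freeness at finite stages, and develops profinite Galois descent. We need none of this. An explicit basis shows that $B$ is a projective generator of $\mathcal M^G(B)$, and this gives both the descent and the comparison of completions (§5).

3. Every full family works. In particular, the factors that [C13] puts into $\mathcal EG$ to force freeness can be omitted.

We keep two ideas from [C13]. One is the induction on dimension in Lemma 1, from its §5. The other is the comparison of $\mathcal T_\eta$ with affine space through coordinate strata, with the computation of the transition maps, from its §7. Both are proved here, and no result of [C13] is assumed.

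## 2. Standard tools

Every irreducible representation of a finite $l$-group over $k$ is induced from a character [Se, §§8.5, 15.5]. The same therefore holds for pro-$l$ groups. By averaging over finite quotients, representations are semisimple, and $(-)^G$ is exact and commutes with filtered colimits on discrete $k[G]$-modules.

Let $B$ be any coherent $G$-ring. A finite generating set of $M\in\mathcal M^G(B)$ lies in a finite-dimensional $G$-stable subspace. Applying this twice gives an equivariant presentation
$$B\otimes U_1\to B\otimes U_0\to M\to0 \tag{1}$$
with representations $U_0,U_1$.

We use the following theorems of Quillen [Q, §§2–5].

- *Continuity.* $K$-theory commutes with filtered colimits of exact categories.
- *Additivity.* If an exact functor has a finite admissible filtration whose quotients are exact functors, it induces the sum of their maps on $K$-groups.
- *Resolution.* The inclusion of a full subcategory of an abelian category is a $K$-equivalence if the subcategory is closed under extensions and kernels of epimorphisms, and every object has a finite resolution by its objects.
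- *Dévissage.* Such an inclusion is also a $K$-equivalence if the subcategory is closed under subobjects, quotients and finite sums, and every object has a finite filtration with quotients in it.
- *Localization.* A Serre subcategory $\mathcal B\subseteq\mathcal A$ gives a fibre sequence $K(\mathcal B)\to K(\mathcal A)\to K(\mathcal A/\mathcal B)$.

$K$-theory is lax symmetric monoidal [B]. So tensoring with representations makes the $K$-theory spectra below into $\mathbf R$-modules, and exact functors compatible with this action induce module maps.

For a finitely generated $G$-stable ideal $J\subseteq B$, let $\mathcal M^G_J(B)$ be the subcategory of modules killed by a power of $J$, and let $K^G_J(B)$ be its $K$-theory. Quillen's theorems have three familiar consequences.

**(K1)** If $B=\operatorname{colim}_{i\ge i_0}B_i$ is a filtered colimit of coherent $G$-rings along flat maps, and $J$ comes from $B_{i_0}$, then $K^G_J(B)\simeq\operatorname{colim}K^G_J(B_i)$.

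**(K2)** For $f\in B^G$ there is a fibre sequence $K^G_{J+(f)}(B)\to K^G_J(B)\to K^G_J(B[1/f])$.

**(K3)** If $A$ is stably coherent and $V$ is a representation, then $K^G(A)\to K^G(A\otimes\operatorname{Sym}V)$ is an equivalence.

The usual references assume Noetherian rings [T] or no group action [Sw]. The appendix gives the standard proofs in our setting.

## 3. Two lemmas on representations

**Lemma 1.** *Let $\sim$ be an equivalence relation on the isomorphism classes of representations of a pro-$l$ group, compatible with direct sums. Suppose every irreducible representation is equivalent to a permutation representation of the same dimension. Then $U\sim k^{\dim U}$ for every representation $U$.*

*Proof.* By semisimplicity, a nonzero $U$ is equivalent to a permutation representation of the same dimension. That representation has a nonzero fixed vector, so it splits as $k\oplus U'$. Apply induction on dimension to $U'$. ∎

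**Lemma 2.** *If $G$ satisfies* (D), *then $\mathfrak m_GR(H)=\mathfrak m_H$ for every open subgroup $H$.*

*Proof.* Let $\chi$ be a character of an open subgroup $L\subseteq H$. Put $q=[G:L]$, a power of $l$, and choose a character $\psi$ of $L$ with $\psi^q=\chi$.

The representation $E=\operatorname{Ind}_L^G\psi$ has dimension $q$, and $E|_L=\psi\oplus E'$ for some $E'$. In $R(L)$ we have $[\Lambda^iE]=[\Lambda^iE']+\psi[\Lambda^{i-1}E']$. So the following sum telescopes:
$$\sum_{i=0}^q(-1)^i[\Lambda^iE]\,\psi^{q-i}=0\quad\text{in }R(L).$$
Each $\Lambda^iE$ is a representation of $G$, so $[\Lambda^iE]\equiv\binom qi$ modulo $\mathfrak m_G$. Since also $l\in\mathfrak m_G$, we get
$$0\equiv(\psi-1)^q\equiv\psi^q-1=\chi-1\pmod{\mathfrak m_GR(L)}.$$
Induction is $R(G)$-linear by the projection formula. Hence
$$[\operatorname{Ind}_L^H\chi]\equiv[\operatorname{Ind}_L^H1]\pmod{\mathfrak m_GR(H)}.$$

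Every irreducible representation of $H$ occurs on the left. By Lemma 1, $[U]\equiv\dim U$ for every representation $U$ of $H$. Thus $\mathfrak m_H\subseteq\mathfrak m_GR(H)$, and the other inclusion is clear. ∎

The characteristic polynomial is the classical device for proving integrality of representation rings; compare [Sg]. The point here is that its degree $[G:L]$ does not depend on $\psi$, so we may extract a root of that order first. Roots of characters and induction are also combined in [C10, §3], to study powers of the augmentation ideal of the representation Green functor.

## 4. The first equivalence

Assume (D). Call an $\mathbf R$-module $X$ *negligible* if $\mathbb H\wedge_{\mathbf R}X\simeq0$. Negligible modules are closed under extensions and colimits. By the definition of completion, a map with negligible fibre induces an equivalence on completions.

**Lemma 3.** *Let $H\subseteq G$ be open, let $C$ be a stably coherent $H$-ring, and take a monomial action of $H$ in variables $y_1,\dots,y_m$ with $m\ge1$. Then the $\mathbf R$-module*
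$$X=K^H_{(y_1,\dots,y_m)}\big(C[y_1^{1/l^\infty},\dots,y_m^{1/l^\infty}]\big)$$
*is negligible.*

*Proof.* Let $V_s$ be the span of the $y_i^{1/l^s}$. By (K1), $X$ is the colimit of the spectra $X_s=K^H_{(y_1,\dots,y_m)}(C\otimes\operatorname{Sym}V_s)$. Dévissage to the modules killed by $V_s$ gives $K^H(C)\simeq X_s$.

Extension of scalars from stage $s$ to stage $s+1$ sends a module $M$ killed by $V_s$ to $Q_s\otimes M$, where
$$Q_s=(\operatorname{Sym}V_{s+1})/(V_s),\qquad\dim Q_s=l^m.$$
Filter $Q_s$ by degree. The graded pieces are killed by $V_{s+1}$, so by additivity the transition map on $K^H_*(C)$ is multiplication by $[Q_s]\in R(H)$. Therefore
$$\pi_jX=\operatorname{colim}\Big(K_j^H(C)\xrightarrow{[Q_0]}K_j^H(C)\xrightarrow{[Q_1]}\cdots\Big).\tag{2}$$
Since $m\geq1$, we have $[Q_s]\in\mathfrak m_H$. By Lemma 2, $[Q_s]=\sum a_ib_i$ with $a_i\in\mathfrak m_G$ and $b_i\in R(H)$.

Regard an $R(G)$-module $N$ as an $\mathbf R$-module concentrated in degree zero, and put $h(N)=\pi_*(\mathbb H\wedge_{\mathbf R}N)$. The functor $h$ is $R(G)$-linear, commutes with filtered colimits, and takes values in modules killed by $\mathfrak m_G$. It thus sends each arrow of (2) to $\sum a_i\,h(b_i)=0$. So every $\pi_jX$ is negligible.

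As $X$ is connective, each truncation $\tau_{<r}X$ is negligible. Hence $\mathbb H\wedge_{\mathbf R}X\simeq\mathbb H\wedge_{\mathbf R}\tau_{\ge r}X$ is $r$-connective for every $r$, and so it vanishes. ∎

**Proposition 4.** *For every monomial action $\eta$ of $G$, the fibre of $K^G(W)\to K^G(\mathcal T_\eta\times W)$ is negligible.*

*Proof.* Put $P=A[x_1^{1/l^\infty},\dots,x_n^{1/l^\infty}]$. By (K3) and (K1), $K^G(A)\simeq K^G(P)$.

For $T\subseteq\{1,\dots,n\}$ write $x_T=\prod_{i\in T}x_i$, and set
$$J_d=(x_T:|T|=d),\qquad e_d=\sum_{|T|=d}x_T\in P^G.$$
Thus $J_0=P$ and $J_{n+1}=0$. The ideal $J_{d+1}$ defines the locus where at most $d$ coordinates are nonzero. At a point of this locus, $e_d\ne0$ if and only if exactly $d$ coordinates are nonzero. So $J_{d+1}+(e_d)$ and $J_d$ have the same radical, and (K2) gives fibre sequences
$$K^G_{J_d}(P)\to K^G_{J_{d+1}}(P)\to K^G_{J_{d+1}}(P[1/e_d]),\qquad 0\le d\le n.\tag{3}$$
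The case $d=n$ identifies the fibre in question with $K^G_{J_n}(P)$. Since $K^G_{J_0}(P)=0$, it suffices to show that the third term of (3) is negligible for $d<n$.

The locus where exactly $d$ coordinates are nonzero is the disjoint union of its open subsets $x_T\neq0$, for $|T|=d$. Hence, for every $r\geq1$,
$$(P/J_{d+1}^r)[1/e_d]=\prod_{|T|=d}P[1/x_T]\big/(x_i:i\notin T)^r.$$
The group $G$ permutes the factors. An equivariant module over this product is the same as a module over one factor in each orbit, equivariant for the stabilizer $G_T$. The third term of (3) is therefore
$$\bigvee_{T}K^{G_T}_{(x_i\,:\,i\notin T)}\big(P[1/x_T]\big),$$
where $T$ runs over orbit representatives. Each summand is negligible by Lemma 3, with $H=G_T$, $C=A[x_i^{\pm1/l^\infty}:i\in T]$ and $m=n-d$. ∎

A finite product of schemes $\mathcal T_\eta$ is again of that form. Apply (K1) to the finite subproducts of $\mathcal EG$. By Proposition 4, the fibre of
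$$K^G(W)\to K^G(\mathcal EG\times W)$$
is a filtered colimit of negligible modules, so it is negligible. This proves the first equivalence, and also [C13, Proposition 9.1].

## 5. The second equivalence

Call a $G$-ring $B$ *trivializing* if $B\otimes U\cong B^{\dim U}$ as equivariant $B$-modules for every representation $U$.

**Lemma 5.** *The coordinate ring $B$ of $\mathcal EG\times W$ is coherent and trivializing.*

*Proof.* The ring $B$ is obtained from $A$ by adjoining variables, their roots and their inverses, so it is coherent.

Every irreducible representation is $V_s(\eta)$ for some factor $\mathcal T_\eta$ of $\mathcal EG$. The elements
$$x_i^{-1/l^s}\otimes x_i^{1/l^s}\in B\otimes V_s(\eta)$$
form a $B$-basis. The group permutes them, because the roots of unity cancel. So $B\otimes V_s(\eta)\cong B\otimes V_0(\eta)$, and $V_0(\eta)$ is a permutation representation. Apply Lemma 1 to the relation $B\otimes U\cong B\otimes U'$. ∎

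**Proposition 6.** *Let $B$ be a coherent trivializing $G$-ring.*

*(a) The ring $B^G$ is coherent, and $B\otimes_{B^G}-$ is an equivalence from finitely presented $B^G$-modules to $\mathcal M^G(B)$. Thus $K(B^G)\simeq K^G(B)$.*

*(b) The map $K^G(B)\to K^G(B)^\wedge_\epsilon$ is an $l$-completion.*

*Proof.* (a) By (1), every $M\in\mathcal M^G(B)$ has an equivariant presentation $B^a\to B^b\to M\to0$. Since $(-)^G$ is exact, $M^G$ is finitely presented over $B^G$. The unit and counit
$$N\to(B\otimes_{B^G}N)^G,\qquad B\otimes_{B^G}M^G\to M$$
are maps of right exact functors, and they are isomorphisms for $N=B^G$ and $M=B$. By the presentations, they are isomorphisms for all finitely presented $N$ and $M$.

The kernel of a matrix over $B^G$ is the module of invariants of its kernel over $B$, so it is finitely presented. Thus $B^G$ is coherent.

(b) Put $X=K^G(B)$. The spectrum $X^\wedge_\epsilon$ is a limit of $\mathbb H$-modules, so it is $l$-complete. It remains to show that $X\to X^\wedge_\epsilon$ is an equivalence mod $l$.

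A class $[U]\in R(G)$ acts on $\pi_*X$ through the functor
$$M\mapsto(B\otimes U)\otimes_BM\cong M^{\dim U}.$$
So $I_G$ kills $\pi_*X$. Each $\pi_j(X/l)$ is therefore an extension of two modules killed by $\mathfrak m_G$.

Let $\Phi(Y)$ be the fibre of $Y\to Y^\wedge_\epsilon$. This is an exact functor of the $\mathbf R$-module $Y$. It vanishes on $\mathbb H$-modules, because their augmented cosimplicial objects are split. Hence it vanishes on every truncation $\tau_{<r}(X/l)$.

Let $\mathbf J$ be the fibre of $\epsilon$, which is connective. The standard comparison of the Tot tower with the Adams tower [MNN, Proposition 2.14] gives
$$\Phi(Y)\simeq\lim_n\ \mathbf J^{\wedge_{\mathbf R}n}\wedge_{\mathbf R}Y.$$
So $\Phi$ lowers connectivity by at most one. Therefore $\Phi(X/l)\simeq\Phi(\tau_{\ge r}(X/l))$ is $(r-1)$-connective for every $r$, and so it vanishes. ∎

The truncation argument in (b) is standard; compare [C08] and [HS].

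Lemma 5 and Proposition 6 give the second equivalence. Both equivalences are induced by extension of scalars, so they are natural for flat equivariant maps of $W$. For such a map, base change between the invariant rings is exact by part (a). **This proves the theorem.** ∎

**Remark.** Freeness of the action is now a consequence. Suppose $g\in G$ fixes a field-valued point $B\to\Omega$. Since $B\otimes U$ has an invariant basis, $g$ acts trivially on $\Omega\otimes U$ for every $U$. Hence $g=1$.

We also recover [C13, Corollary 9.1].

**Corollary.** *Let $F\supseteq k$ be a field whose absolute Galois group $G$ is pro-$l$, and let $\overline F$ be its algebraic closure. Then*
$$K^G(k)^\wedge_\epsilon\simeq K(\mathcal EG/G)^\wedge_l,\qquad K(F)^\wedge_l\simeq K^G(\overline F)^\wedge_\epsilon\simeq K(\mathcal EG\times_G\operatorname{Spec}\overline F)^\wedge_l.$$
*These equivalences identify the representational assembly map $K^G(k)^\wedge_\epsilon\to K^G(\overline F)^\wedge_\epsilon$ with pullback along $\mathcal EG\times_G\operatorname{Spec}\overline F\to\mathcal EG/G$.*

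*Proof.* An open subgroup of $G$ is the absolute Galois group of a finite separable extension $F'/F$. By Kummer theory its character group is $F'^\times\otimes_{\mathbb Z}\mathbb Q_l/\mathbb Z_l$, which is divisible. So (D) holds, and the theorem applies to the flat map $k\to\overline F$.

By Hilbert's Theorem 90 for $GL_n$, the $G$-ring $\overline F$ is trivializing. Proposition 6 then gives $K^G(\overline F)^\wedge_\epsilon\simeq K(\overline F^G)^\wedge_l$.

Finally, $\overline F^G/F$ is purely inseparable. For a finite purely inseparable extension, both composites of pullback and transfer are multiplication by the degree [Q, §7.4], which is prime to $l$. By continuity, $K(F)^\wedge_l\simeq K(\overline F^G)^\wedge_l$. ∎

## Appendix. Proofs of (K1)–(K3)

These are the usual arguments. The proof of (K3) follows [Q, §6].

**(K1).** By (1), the functor $\operatorname{Hom}^G_{B_i}(M,-)$ commutes with filtered colimits of discrete equivariant modules. Hence $\operatorname{colim}\mathcal M^G_J(B_i)\to\mathcal M^G_J(B)$ is fully faithful. If $M\in\mathcal M^G(B)$ is killed by $J^r$, descend a presentation (1) to some $B_i$, take its cokernel, and reduce modulo $J^r$. This proves essential surjectivity. Apply continuity.

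**(K2).** Inverting $f$ is an exact functor $\mathcal M^G_J(B)\to\mathcal M^G_J(B[1/f])$ with kernel $\mathcal M^G_{J+(f)}(B)$. The induced functor on the Serre quotient is exact and kills no nonzero object, so it is faithful. It is full because $f$ acts invertibly in the quotient and
$$\operatorname{Hom}^G(M[1/f],N[1/f])=\operatorname{Hom}^G(M,N)[1/f].$$
For essential surjectivity, clear denominators in (1) and reduce the cokernel modulo a power of $J$. Apply localization. The same proof works for $\mathbb Z$-graded modules and homogeneous $f$.

**(K3).** Put $S=\operatorname{Sym}V$, with $V$ in degree one. Let $\mathcal G(V)$ be the abelian category of finitely presented $\mathbb Z$-graded equivariant $A\otimes S$-modules. We first show that the functors $N\mapsto S(-p)\otimes N$, for $p\in\mathbb Z$, induce an isomorphism
$$K_*^G(A)[t^{\pm1}]\cong K_*(\mathcal G(V)),\tag{4}$$
where $t$ records the shift of grading.

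Let $\mathcal F\subseteq\mathcal G(V)$ consist of the objects that are free as graded $S$-modules. Graded projective $S$-modules that are bounded below are free. So $\mathcal F$ is closed under extensions and kernels of epimorphisms. Every object of $\mathcal G(V)$ is a quotient of some $A\otimes S\otimes U\in\mathcal F$, with $U$ a graded representation. By Hilbert's syzygy theorem, every object has a finite resolution in $\mathcal F$. Hence $K(\mathcal F)\simeq K(\mathcal G(V))$.

For $M\in\mathcal F$, let $F_pM$ be the submodule generated in degrees at most $p$. A homogeneous $S$-basis shows that the natural map
$$S(-p)\otimes(M/VM)_p\to F_pM/F_{p-1}M$$
is an isomorphism. These functors of $M$ are exact, since exact sequences in $\mathcal F$ split over $S$. On the subcategory of modules generated in degrees $[-r,r]$, additivity now shows that
$$M\mapsto\big((M/VM)_p\big)_{|p|\le r}\qquad\text{and}\qquad(N_p)\mapsto\bigoplus_{|p|\le r}S(-p)\otimes N_p$$
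induce inverse maps on $K$-groups. Letting $r\to\infty$ gives (4).

Now adjoin an invariant variable $z$ of degree one. Setting $z=1$ identifies graded modules over $A\otimes S[z^{\pm1}]$ with ungraded modules over $A\otimes S$. The graded form of (K2) and dévissage give a fibre sequence
$$K(\mathcal G(V))\to K(\mathcal G(V\oplus kz))\to K^G(A\otimes S).$$
The exact sequence $0\to S[z](-1)\xrightarrow{z}S[z]\to S\to0$ shows that, under (4), the first map is multiplication by $1-t$. This map is injective with cokernel $K_*^G(A)$. Hence $N\mapsto S\otimes N$ induces an isomorphism $K_*^G(A)\cong K_*^G(A\otimes S)$. ∎
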